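\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{a4wide,mathrsfs,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathscr X}
\newcommand{\DD}{\mathscr D}
\newcommand{\M}{\mathrm M}
\newcommand{\I}{\mathrm I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
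\DeclareMathOperator{\ch}{ch}

\title{Instantons on cylinders over spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a three-dimensional spherical space form $Y=S^3/\Gamma$, we solve the existence problem for finite energy $U(r)$-instantons on $\RR\times Y$. The two flat limits and the charge determine a class function on $\Gamma$. For $r\ge2$, instantons exist if and only if this function is the character of a representation, and their framed moduli space is then a connected manifold. We also give a necessary and sufficient condition for the existence of irreducible instantons. The existence problem had been solved for $SO(3)$-instantons on lens spaces and, by means of quiver varieties, for $\Gamma\subset SU(2)$. Connectedness is deduced from an irreducibility theorem for framed sheaves on any projective orbifold surface $\XX$ with a smooth framing divisor $\DD$ such that $\DD^2>0$ and $(K_\XX+\DD)\cdot\DD<0$. An appendix contains some examples.
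\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

By a theorem of Atiyah, Hitchin and Singer \cite{AHS}, the sphere $S^4$ carries irreducible $SU(r)$-instantons of charge $k$ exactly when $2k\ge r$. The complement of two points in $S^4$ is conformal to $\RR\times S^3$, so this is also an existence theorem for finite energy instantons on a cylinder. If $S^3$ is replaced by a spherical space form $Y=S^3/\Gamma$, an instanton acquires a nontrivial flat limit at each end, and its charge becomes a rational number. These instantons are the trajectories of Floer theory for $Y$, and they are the bubbles which form at an isolated singular point of a four-dimensional orbifold. The basic problem about them is to decide which limits and which charges occur.

This problem has been solved in two situations. Austin \cite{Austin} treated $SO(3)$-instantons on $\RR\times L(p,q)$. He computed the equivariant index of the twisted Dirac operator on $S^4$, which is a priori a virtual character, and showed that instantons exist if and only if it is an actual character. The corresponding invariant $SU(2)$-instantons were also studied by Furuta and Hashimoto \cite{FH}, and Sasahira \cite{Sasahira} used these results to compute Floer homology for lens spaces. In the second situation the rank is arbitrary but $\Gamma\subset SU(2)$. The moduli spaces are then the regular loci of quiver varieties of affine type \cite{KN}. Their nonemptiness and connectedness are settled by work of Nakajima \cite{Nak98} and Crawley-Boevey \cite{CB}; see also \cite{Nak09}, Sect.~2.

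Most space forms, including $L(p,q)$ for $q\not\equiv\pm1 \pmod p$, do not come from subgroups of $SU(2)$. For these the moduli spaces are not in general hyperk\"ahler, and the quadratic form which replaces the affine Cartan form can be indefinite (Example \ref{ex:lens}), so the theory of root systems does not apply. As far as we know, the existence problem for these space forms was open when $r\ge3$, and in every rank $r\geq 2$ when $\Gamma$ is not cyclic. We show that a criterion of the form found by Austin holds in all ranks and for all space forms.

A finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$ (cf.\ \cite{Scott}, Sect.~4). We therefore take $\Gamma\subset U(2)$, and orient $\RR\times Y=(\CC^2\setminus0)/\Gamma$, where $t=\log|z|$, by its complex structure. The other orientation is obtained by the isometry $t\mapsto -t$, so nothing is lost. Let $U$ and $W$ be unitary representations of $\Gamma$ of dimension $r$, regarded as flat connections on $Y$. We denote by $\I(U,W,\kappa)$ the moduli space of $U(r)$-instantons of charge $\kappa$ with limit $U$ at $-\infty$ and limit $W$ at $+\infty$, framed at $+\infty$ (see Section \ref{sec:instantons}). Define a class function $V$ on $\Gamma$ by
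\begin{equation}\label{eq:V}
V(1)=|\Gamma|\,\kappa\ ,\qquad V(g)=\frac{\chi_W(g)-\chi_U(g)}{\det(1-g^{-1})}\quad\text{for } g\ne1\ .
\end{equation}
Let $Q$ be the representation of $\Gamma$ on the linear forms on $\CC^2$, and set
\[
L:=\Lambda^2Q\ ,\qquad C:=1-Q+L\in R(\Gamma)\ .
\]
Thus \eqref{eq:V} gives $U=W-CV$. We write $\langle\ ,\ \rangle$ for the scalar product of characters.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset U(2)$ be a finite group acting freely on $S^3$, and let $r\ge2$. Then $\I(U,W,\kappa)$ is nonempty if and only if $V$ is the character of a (possibly zero) representation of $\Gamma$. In that case it is a connected complex manifold of dimension
\[
\langle U,V\rangle+\langle LV,W\rangle\ .
\]
\end{theorem}

In particular, two flat connections of the same rank $r\ge2$ are joined by an instanton exactly when their determinants agree, and the set of possible charges can be written down explicitly (Corollary \ref{cor:charges}).

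Our second result decides whether the moduli space contains an irreducible connection. We call $\tau=(V,W)\in R(\Gamma)^2$ a \emph{type}. A type is \emph{admissible} if $V$, $W$ and $W-CV$ are actual representations, $W\ne0$, and $V=0$ when $\dim W=1$. Since instantons of rank one are flat, Theorem \ref{thm:main} says that the admissible types are precisely the types of instantons. Define two bilinear forms on types by
\begin{align}
n(\tau,\tau')&:=\langle W-CV,V'\rangle+\langle LV,W'\rangle\ ,\label{eq:n}\\
(\tau,\tau')&:=n(\tau,\tau')+n(\tau',\tau)-\langle W,W'\rangle\ .\label{eq:form}
\end{align}

\begin{theorem}\label{thm:irreducible}
Let $\Gamma$ be as in Theorem \ref{thm:main} and let $\tau$ be an admissible type. There is an irreducible instanton of type $\tau$ on $\RR\times Y$ if and only if $(\tau',\tau'')>0$ for every decomposition $\tau=\tau'+\tau''$ into two admissible types.
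\end{theorem}

For the trivial group this is the inequality $2k\ge r$ recalled above (Example \ref{ex:AHS}).

To prove these results we compactify $\CC^2/\Gamma$ to the stack $[\PP^2/\Gamma]$, where the flat limit $W$ becomes a framing along the stacky line at infinity. The connectedness statement depends only on the numerical properties of this divisor, and we prove it in that generality. A \emph{$(\DD,F)$-framed sheaf} on an orbifold surface is a torsion-free sheaf $E$, locally free near the divisor $\DD$, together with an isomorphism $E_{|\DD}\simeq F$. Two sheaves $E_0,E_1$ are \emph{numerically equivalent} if $\chi(G,E_0)=\chi(G,E_1)$ for all coherent sheaves $G$.

\begin{theorem}\label{thm:connected}
Let $\XX$ be a projective orbifold surface and $\DD\subset\XX$ a smooth irreducible divisor such that
\[
\DD^2>0\qquad\text{and}\qquad(K_\XX+\DD)\cdot\DD<0\ .
\]
Let $F$ be a slope semistable vector bundle on $\DD$. Then any two numerically equivalent $(\DD,F)$-framed sheaves belong to a flat family of $(\DD,F)$-framed sheaves parameterized by an irreducible variety.
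\end{theorem}

Besides $[\PP^2/\Gamma]$, this applies to the orbifold compactification of any resolution of $\CC^2/\Gamma$, with arbitrary holonomy at infinity (Remark \ref{rem:ALE}). Apart from quiver varieties, connectedness results of this kind were known for Hirzebruch surfaces \cite{BPT} and for multigraded Hilbert schemes of the plane \cite{MS}.

The proof of Theorem \ref{thm:connected} combines two known techniques. The first is to regard a framed sheaf as a stable pair in the sense of Huybrechts and Lehn \cite{HL}, for a polarization close to the framing divisor. This is due to Bruzzo and Markushevich \cite{BM}, and to Bruzzo and Sala \cite{BS} for stacks, and we use the projective moduli spaces of pairs constructed in \cite{BS}. The second is Mukai's Chern class argument \cite{Mukai} for the connectedness of compact moduli spaces, which was extended in \cite{KLS}. Huang \cite{Huang} has applied such an argument to projective moduli spaces of unframed sheaves on orbifold surfaces, and McGerty and Nevins \cite{MN} have used the class of the diagonal on a compactification to study quiver varieties. Our point is that the stability parameter can be chosen so that the Ext groups needed in Mukai's argument vanish on the whole compactification. No information on the singularities of the boundary is then required.

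Section \ref{sec:prelim} translates the problem into one about equivariant framed sheaves on $\PP^2$. In Section \ref{sec:existence} we prove the existence criterion. The main step is Lemma \ref{lem:positivity}, which takes the place of the positivity of the Cartan form. In Section \ref{sec:connected} we prove Theorem \ref{thm:connected} and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:irreducible} contains the proof of Theorem \ref{thm:irreducible}, and the appendix contains examples.

\subsection*{Conventions}

We work over $\CC$. A \emph{projective orbifold surface} is a smooth, irreducible, proper Deligne--Mumford stack of dimension two, with trivial generic stabilizer and projective coarse moduli scheme.

We identify a representation of $\Gamma$ with its character and with its class in the representation ring $R(\Gamma)$. We write $V\ge V'$ if $V-V'$ is an actual representation, and we denote the regular representation by $\reg$. We set $S:=\operatorname{Sym}Q=\CC[x,y]$. The ideal of the origin is $\mm$, and $\OO_0:=S/\mm$. The group $\Gamma$ acts on $\PP^2=\CC^2\cup l_\infty$, and $\OO(1)$ stands for $\OO(l_\infty)$ with its natural linearization.

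\section{Equivariant framed sheaves and instantons}\label{sec:prelim}

In this section we describe our moduli spaces as fixed loci and compute their dimension. Until Section \ref{sec:instantons}, $\Gamma$ may be any finite subgroup of $U(2)$.

\subsection{Framed sheaves on the plane}

Let $\M(r,k)$ be the fine moduli space of torsion-free sheaves $E$ on $\PP^2$ of rank $r$ with $c_2(E)=k$, locally free near $l_\infty$ and trivialized on $l_\infty$. We shall use the following facts (\cite{Nak99}, Ch.~2, and \cite{NY}, Sect.~2).
\begin{itemize}
\item Framed sheaves have no nontrivial automorphisms. The space $\M(r,k)$ is smooth and quasi-projective, and its tangent space at $E$ is $\Ext^1(E,E(-1))$.
\item If $E$ is torsion-free and trivial on $l_\infty$, then $H^0(E(-j))=H^2(E(-j))=0$ for $j=1,2$, and $\dim H^1(E(-1))=c_2(E)$.
\end{itemize}
The second fact applies to $\mathcal Hom(E,E')$ for any two framed sheaves. Together with Serre duality it gives
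\begin{equation}\label{eq:vanishing}
\Hom(E,E'(-1))=\Ext^2(E,E'(-1))=H^2(\mathcal Hom(E,E')(-1))=0\ .
\end{equation}

Fix a representation $W$ of dimension $r$. The actions of $\Gamma$ on $\PP^2$ and on $W$ induce an action on $\M(r,k)$. Since there are no automorphisms, a fixed point is the same as an equivariant sheaf with an equivariant framing $E_{|l_\infty}\simeq W\otimes\OO_{l_\infty}$. The fixed locus is smooth, and the representation $H^1(E(-1))$ is locally constant on it.

\begin{definition}
The \emph{type} of an equivariant framed sheaf $E$ is $(V,W)$, where $V=H^1(E(-1))$. We denote by $\M(V,W)$ the open and closed subscheme of $\M(r,\dim V)^\Gamma$ formed by the sheaves of type $(V,W)$, and by $\M^{lf}(V,W)$ its open subscheme of locally free sheaves.
\end{definition}

\begin{lemma}\label{lem:class}
Let $E$, $E'$ be equivariant framed sheaves of types $\tau=(V,W)$, $\tau'=(V',W')$. Then:
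\begin{itemize}
\item[(i)] $[E]=W[\OO]-V[\OO_0]$ in $K^\Gamma(\PP^2)$;
\item[(ii)] $\Tor_0(E,\OO_0)-\Tor_1(E,\OO_0)=W-CV$ in $R(\Gamma)$;
\item[(iii)] $\dim\Ext^1(E,E'(-1))^\Gamma=n(\tau,\tau')$.
\end{itemize}
In particular, $\M(V,W)$ is either empty or smooth of pure dimension $n(\tau,\tau)$.
\end{lemma}

\begin{proof}
The classes of $\OO,\OO(1),\OO(2)$ form a basis of $K^\Gamma(\PP^2)$ over $R(\Gamma)$. Hence a class is determined by the equivariant Euler characteristics of its twists by $\OO$, $\OO(-1)$ and $\OO(-2)$. By restricting to $l_\infty$, we see that these are $W-V$, $-V$ and $-V$ for both sides of (i).

The Koszul resolution of $\OO_0$ gives $\sum(-1)^i\Tor_i(\OO_0,\OO_0)=C$. Moreover $\Tor_2(E,\OO_0)=0$ because $E$ is torsion-free, so (ii) follows from (i). Let $\chi^\Gamma$ be the Euler form computed from the invariant parts of the Ext groups. The same resolution gives
\begin{align*}
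\chi^\Gamma(W\otimes\OO,W'\otimes\OO(-1))&=0\ ,&\chi^\Gamma(W\otimes\OO,V'\otimes\OO_0)&=\langle W,V'\rangle\ ,\\
\chi^\Gamma(V\otimes\OO_0,W'\otimes\OO(-1))&=\langle LV,W'\rangle\ ,&\chi^\Gamma(V\otimes\OO_0,V'\otimes\OO_0)&=\langle CV,V'\rangle\ .
\end{align*}
Thus $-\chi^\Gamma(E,E'(-1))=n(\tau,\tau')$, and (iii) follows from \eqref{eq:vanishing}.
\end{proof}

\subsection{Instantons on the cylinder}\label{sec:instantons}

Assume now that $\Gamma$ acts freely on $S^3$. An \emph{instanton} on $\RR\times Y$ is a unitary connection $\nabla$ on a Hermitian vector bundle, with anti-self-dual and square integrable curvature $F_\nabla$. By Uhlenbeck's theorem \cite{Uhl}, its pullback to $\CC^2\setminus0$ extends to an instanton on $S^4=\CC^2\cup\infty$. The action of $\Gamma$ on the bundle is parallel, so it extends too. The fibres $U$ over $0$ and $W$ over $\infty$ are representations of $\Gamma$, and they are the flat limits of $\nabla$ at $-\infty$ and $+\infty$. If $k$ is the second Chern number of the extension, the \emph{charge} of $\nabla$ is
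\[
\kappa=\frac1{8\pi^2}\int_{\RR\times Y}|F_\nabla|^2=\frac{k}{|\Gamma|}\ .
\]
A \emph{framing} is an equivariant isometry of the fibre over $\infty$ with a fixed unitary representation $W$. We give $\I(U,W,\kappa)$ the topology induced from the framed moduli space of $S^4$.

Donaldson's theorem \cite{Don} (see also \cite{DK}, Ch.~3) identifies the manifold of framed instantons of rank $r$ and charge $k$ on $S^4$ with the locally free locus of $\M(r,k)$. The identification commutes with the action of $U(2)\times U(r)$ and with direct sums. Over $\CC^2$, the holomorphic bundle associated with $\nabla$ is the one defined by $\nabla^{0,1}$. We take the fixed points of $\Gamma$ on both sides. By Lemma \ref{lem:class}-(ii), the fibre at the origin of a bundle of type $(V,W)$ is $U=W-CV$. Since $C(g)=\det(1-g^{-1})$ is nonzero for $g\neq1$, and $\dim V=k$, the character of $V$ is the function \eqref{eq:V}. This proves the following statement.

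\begin{proposition}\label{prop:dictionary}
If the function $V$ in \eqref{eq:V} is not the character of a representation, then $\I(U,W,\kappa)$ is empty. Otherwise $\I(U,W,\kappa)\simeq\M^{lf}(V,W)$.
\end{proposition}

\section{Existence of instantons}\label{sec:existence}

In this section $\Gamma$ acts freely on $S^3$. We first construct a torsion-free sheaf of the required type, and then deform it to a vector bundle.

\subsection{A positivity lemma}

A virtual character is annihilated by $C$ if and only if it vanishes away from the identity. Therefore
\begin{equation}\label{eq:kernel}
\{T\in R(\Gamma)\mid CT=0\}=\ZZ\cdot\reg\ .
\end{equation}
For $\Gamma\subset SU(2)$ one has $\langle CT,T\rangle>0$ whenever $CT\ne0$. This inequality fails for other groups, but the following consequence of it remains true.

\begin{lemma}\label{lem:positivity}
Let $T$ be a representation of $\Gamma$ with $CT\ne0$. Then $T$ has an irreducible constituent $\rho$ such that $\langle CT,\rho\rangle>0$.
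\end{lemma}

\begin{proof}
The virtual representation $CT$ is nonzero and has dimension zero, so some irreducible representation occurs in it with positive multiplicity. This settles the case where $T$ contains every irreducible representation. Assume that it does not.

Let $N\subset T^*\otimes S$ be the $S$-submodule generated by the isotypic components of those irreducible representations which do not occur in $T^*$. Set $P:=(T^*\otimes S)/N$. By construction $N\subset T^*\otimes\mm$, every constituent of $P$ occurs in $T^*$, and no constituent of $N/\mm N$ occurs in $T^*$.

Suppose that the support of $P$ contains a point $z\ne0$. The orbit of $z$ is free, so the sum of the fibres of $P$ over this orbit is a nonzero multiple of $\reg$. As this sum is a quotient of $P$, every irreducible representation would occur in $T^*$, against our assumption. Hence $P$ is supported at the origin and is finite-dimensional.

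We have $\Tor_0(P,\OO_0)=T^*$ and $\Tor_1(P,\OO_0)=N/\mm N$. The Koszul complex of $P$ therefore gives
\[
CP=T^*-N/\mm N+\Tor_2(P,\OO_0)\ .
\]
Since $\langle N/\mm N,T^*\rangle=0$, we obtain
\[
\langle CT,P^*\rangle=\langle CP,T^*\rangle\ge\langle T^*,T^*\rangle>0\ .
\]
So some constituent $\rho$ of $P^*$ satisfies $\langle CT,\rho\rangle>0$, and every constituent of $P^*$ occurs in $T$.
\end{proof}

\subsection{Torsion-free sheaves}

\begin{proposition}\label{prop:torsionfree}
Let $V$ and $W\ne0$ be representations such that $U:=W-CV\ge0$. Then $\M(V,W)$ is nonempty.
\end{proposition}

\begin{proof}
Consider the $\Gamma$-stable submodules $N\subset W\otimes S$ whose quotient $V'$ is finite-dimensional and satisfies $V'\le V$. The module $W\otimes S$ itself is one of them. Choose $N$ with $\dim V'$ maximal, and suppose that $T:=V-V'$ is nonzero.

Assume first that $CT\ne0$, and take $\rho$ as in Lemma \ref{lem:positivity}. We have
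\[
N/\mm N-\Tor_1(N,\OO_0)=W-CV'=U+CT\ .
\]
Since $U\ge0$, the representation $\rho$ occurs in $N/\mm N$. So there is an equivariant surjection $N\to\rho\otimes\OO_0$. Its kernel is a submodule of $W\otimes S$ with quotient $V'+\rho\le V$, which contradicts maximality.

Assume next that $CT=0$. Then $T\ge\reg$ by \eqref{eq:kernel}. Choose a point $z\ne0$ and a nonzero linear form on the fibre of $N$ at $z$. Its translates under $\Gamma$ define an equivariant surjection from $N$ onto the coordinate ring of the free orbit $\Gamma z$. The kernel has quotient $V'+\reg\le V$, which is again a contradiction.

Thus $V'=V$. Regard $(W\otimes S)/N$ as a sheaf of finite length on $\PP^2$. The kernel of the surjection from $W\otimes\OO$ onto it is an equivariant framed sheaf of type $(V,W)$.
\end{proof}

\subsection{Deformation to a vector bundle}

\begin{proposition}\label{prop:bundles}
Under the hypotheses of Proposition \ref{prop:torsionfree}, assume that $r=\dim W\ge2$. Then $\M^{lf}(V,W)$ is nonempty.
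\end{proposition}

\begin{proof}
We treat the origin and the free orbits separately.

\emph{Step 1: the origin.} Let $E\in\M(V,W)$ and set $A_i:=\Tor_i(E,\OO_0)$. Over the local ring of the origin, $E$ has an equivariant minimal resolution
\[
0\to A_1\otimes\OO\xrightarrow{\ a\ }A_0\otimes\OO\to E\to0\ ,\qquad a(0)=0\ .
\]
By Lemma \ref{lem:class}-(ii) we have $A_0-A_1=U\ge0$. So there is an equivariant injection $b\colon A_1\to A_0$.

The sheaf $\mathcal Ext^1(E,E(-1))$ has finite support, contained in $\CC^2$, where $\OO(-1)$ is trivial. By \eqref{eq:vanishing} and the local-to-global spectral sequence, $\Ext^1(E,E(-1))$ surjects onto the stalk of $\mathcal Ext^1(E,E)$ at the origin. An element of this stalk is represented by a homomorphism $A_1\otimes\OO\to A_0\otimes\OO$, defined modulo homomorphisms of the form $ua+av$. Since $a(0)=0$, its value at the origin is well defined. We obtain an equivariant surjection
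\[
\Ext^1(E,E(-1))\to\Hom(A_1,A_0)\ .
\]
By taking invariants we find a tangent vector to $\M(V,W)$ at $E$ which is mapped to $b$.

As $\M(V,W)$ is smooth, this vector is the derivative at $s=0$ of a morphism from a smooth curve with local parameter $s$. Let $E_s$ be the resulting family. By flatness the resolution above lifts to a resolution of the family near the point $(0,0)$, with differential $a(z,s)$. Up to sign, $\partial a/\partial s$ at $s=0$ represents the germ of the Kodaira--Spencer class. Hence
\[
a(0,s)=\pm\, sb+O(s^2)\ .
\]
This map is injective for general $s$, and then $E_s$ is locally free at the origin. So the open subset $\M^\circ\subset\M(V,W)$ of sheaves which are locally free at the origin is nonempty. It has pure dimension
\[
d=\langle U,V\rangle+\langle LV,W\rangle\ .
\]

\emph{Step 2: the free orbits.} For $E\in\M^\circ$, the sheaf $E^{\vee\vee}/E$ is the pullback of a sheaf of some length $\ell$ on the smooth surface $(\CC^2\setminus0)/\Gamma$. So $E^{\vee\vee}$ is a bundle of type $(V-\ell\cdot\reg,W)$. Since $C\cdot\reg=0$, Lemma \ref{lem:class} shows that the space of such bundles has dimension $d-2r\ell$ if it is nonempty.

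The quotients of length $\ell$ of a vector bundle of rank $r$ on a smooth surface form a scheme of dimension $(r+1)\ell$ \cite{EL}. The sheaves in $\M^\circ$ with a given $\ell$ therefore lie in the image of a relative Quot scheme of dimension at most $d-(r-1)\ell$. Only finitely many values of $\ell$ occur, and $r\ge2$. Hence the general point of $\M^\circ$ has $\ell=0$.
\end{proof}

Propositions \ref{prop:dictionary} and \ref{prop:bundles} prove the existence criterion of Theorem \ref{thm:main}. To make it explicit, for an irreducible representation $\rho$ set
\[
\eta_\rho:=\frac1{|\Gamma|}\sum_{g\ne1}\frac{\chi_W(g)-\chi_U(g)}{\det(1-g^{-1})}\,\overline{\chi_\rho(g)}\ .
\]
Thus $\langle V,\rho\rangle=\kappa\dim\rho+\eta_\rho$. We write $\eta_1$ when $\rho$ is trivial.

\begin{corollary}\label{cor:charges}
Let $U$, $W$ be representations of dimension $r\ge2$. There is an instanton with limits $U$ and $W$ if and only if $\det U\simeq\det W$. In that case the charges which occur are exactly the numbers $\kappa$ such that
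\[
\kappa+\eta_1\in\ZZ\qquad\text{and}\qquad\kappa\ge\max_\rho\frac{-\eta_\rho}{\dim\rho}\ .
\]
\end{corollary}

\begin{proof}
The kernel of $R(\Gamma)\to K^0(Y)$ is the ideal generated by $C$ (\cite{Atiyah}, Sect.~2.7). On the three-manifold $Y$, a class in $K^0(Y)$ is determined by its rank and its first Chern class, and $H^2(Y,\ZZ)=\Hom(\Gamma,U(1))$. Hence the equation $CV=W-U$ has a solution in $R(\Gamma)$ if and only if $\det U\simeq\det W$.

When this holds, the solutions form a coset of $\ZZ\cdot\reg$ by \eqref{eq:kernel}. So the function \eqref{eq:V} is a virtual character exactly when $\kappa+\eta_1\in\ZZ$. The inequality in the statement says that its multiplicities are nonnegative.
\end{proof}

\begin{remark}
The freeness of the action is needed. Let $\Gamma$ be generated by $\operatorname{diag}(1,-1)$, so that $C=0$. Let $W$ be trivial and let $V$ be the sign representation. Then $W-CV\ge0$. However, $\M(V,W)$ is empty: the map $W\to V$ in the ADHM datum of a framed sheaf is nonzero by stability (\cite{Nak99}, Thm.~2.1), and it would have to be equivariant.
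\end{remark}

\section{Connectedness of moduli spaces of framed sheaves}\label{sec:connected}

In this section $\XX$, $\DD$ and $F$ are as in Theorem \ref{thm:connected}, and $r$ is the rank of $F$. We regard $F$ as a sheaf on $\XX$, and a framing as a surjection $\phi\colon E\to F$ with kernel $E(-\DD)$.

\subsection{Stable pairs}

Let $\pi\colon\XX\to X$ be the coarse moduli scheme. The stack $\XX$ is a quotient stack (\cite{EHKV}, Thm.~2.18). By \cite{KV}, Thm.~2.1, there is a finite flat surjective morphism $f\colon Z\to\XX$ from a smooth connected projective surface. The stabilizer of a point of $\XX$ acts freely on the fibre of $f$ over that point, because $Z$ is a scheme. So each fibre of the bundle $\mathcal G:=(f_*\OO_Z)^\vee$ contains the regular representation of the stabilizer. This means that $\mathcal G$ is a generating sheaf (\cite{OS}, Thm.~5.2).

Given an ample line bundle $H$ on $X$, the Hilbert polynomial of a sheaf $E$ with respect to $(\mathcal G,H)$ is
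\[
P(E)(m):=\chi(\XX,E\otimes\mathcal G^\vee\otimes\pi^*H^m)=\chi(Z,f^*E\otimes f^*\pi^*H^m)\ .
\]
We set $\deg E:=c_1(f^*E)\cdot f^*\pi^*H\in\ZZ$, and $\mu(E):=\deg E/\rk E$ when $\rk E>0$.

A \emph{pair} $(E,\phi)$ consists of a coherent sheaf $E$ of rank $r$ and a nonzero morphism $\phi\colon E\to F$. For a subsheaf $E'\subset E$ we set $\epsilon(E')=0$ if $E'\subset\ker\phi$, and $\epsilon(E')=1$ otherwise. Fix a rational number $\delta>0$.

\begin{definition}
A pair $(E,\phi)$ is \emph{stable} if every nonzero proper subsheaf $E'\subset E$, of rank $r'$ say, satisfies
\begin{equation}\label{eq:stability}
P(E')(m)-\epsilon(E')\,\delta m<\frac{r'}{r}\bigl(P(E)(m)-\delta m\bigr)\qquad\text{for } m\gg0\ .
\end{equation}
It is \emph{semistable} if the same holds with $\le$ in place of $<$.
\end{definition}

By Riemann--Roch on $Z$, the left-hand side of \eqref{eq:stability} minus the right-hand side is a polynomial of degree at most one. Its coefficient of $m$ is
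\begin{equation}\label{eq:linear}
\lambda(E'):=\deg E'-r'\mu(E)-\Bigl(\epsilon(E')-\frac{r'}r\Bigr)\delta\ .
\end{equation}

\begin{theorem}[{\cite[Thms.~1.1 and 1.2]{BS}}]\label{thm:pairs}
The semistable pairs with a given Hilbert polynomial have a projective moduli scheme $\M^{ss}$. The isomorphism classes of stable pairs form an open subscheme $\M^s$, which carries a universal family. The tangent space to $\M^s$ at $(E,\phi)$ is the hyper-Ext group $\Ext^1(E,[E\to F])$, where the complex is in degrees $0$ and $1$. The scheme $\M^s$ is smooth at $(E,\phi)$ if $\Ext^2(E,[E\to F])=0$.
\end{theorem}

After twisting the universal sheaf by a line bundle from $\M^s$, we may assume that its framing is a morphism to the pullback of $F$.

\subsection{Choice of the stability condition}

The proof of part (ii) of the next proposition follows the method of \cite{BM}, Thm.~3.1, and \cite{BS}, Sect.~5.2. To obtain part (iii) as well, we keep $\delta$ fixed while the polarization moves towards $\DD$.

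\begin{proposition}\label{prop:choice}
Let $(E_0,\phi_0)$ and $(E_1,\phi_1)$ be numerically equivalent $(\DD,F)$-framed sheaves. One can choose $H$ and $\delta$ so that:
\begin{itemize}
\item[(i)] every semistable pair is stable;
\item[(ii)] the pairs $(E_0,\phi_0)$ and $(E_1,\phi_1)$ are stable;
\item[(iii)] every stable pair $(E,\phi)$ with $P(E)=P(E_0)$ has $E$ torsion-free, and
\[
\Hom(E,E_i(-\DD))=\Ext^2(E,E_i(-\DD))=0\qquad\text{for } i=0,1\ .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The divisor $\DD$ is nef, being irreducible with positive square. Choose an integer $a>0$ such that $\OO(a\DD)=\pi^*N$ for a line bundle $N$ on $X$, and choose an ample line bundle $H_0$. Then $H_j:=H_0\otimes N^j$ is ample for all $j\ge0$, and the corresponding degrees satisfy
\begin{equation}\label{eq:degrees}
\deg_jE=\deg_0E+j\,a\deg(f)\;c_1(E)\cdot\DD\ .
\end{equation}

Let $E'\subset E_i$ be a nonzero subsheaf, with saturation $\bar E'$. The sheaf $\bar E'$ is locally free near $\DD$. As $E_i/\bar E'$ is torsion-free, $\bar E'_{|\DD}$ is a subsheaf of $F$. Since $\DD$ is nef and $F$ is semistable,
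\[
\frac{c_1(E')\cdot\DD}{\rk E'}\le\frac{c_1(\bar E')\cdot\DD}{\rk E'}\le\frac{c_1(E_i)\cdot\DD}{r}\ .
\]
The $H_0$-slopes of the subsheaves of the torsion-free sheaves $f^*E_0$ and $f^*E_1$ are bounded above. So by \eqref{eq:degrees} there is a constant $c\ge0$, independent of $j$, such that
\begin{equation}\label{eq:bound}
\mu_j(E')\le\mu_j(E_i)+c\qquad\text{for all } 0\ne E'\subset E_i\ .
\end{equation}
Choose a rational number $\delta>r^2c$ whose denominator, in lowest terms, is greater than $r$. By \eqref{eq:degrees} and the hypotheses on $\DD$, we can then choose $H=H_j$ such that
\begin{equation}\label{eq:large}
\deg\OO(\DD)>2\delta\ ,\qquad\deg\OO(K_\XX+\DD)<-2\delta\ .
\end{equation}
The sheaves $E_0$ and $E_1$ have the same Hilbert polynomial. We denote their slope by $\mu$.

(i) Suppose that equality holds in \eqref{eq:stability}. Then $\lambda(E')=0$, so $(r\epsilon(E')-r')\delta$ is an integer. The choice of the denominator of $\delta$ forces $r'=r\epsilon(E')$. The equality now reads $P(E')=0$ or $P(E')=P(E)$, and both are impossible for a nonzero proper subsheaf.

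(ii) Let $E'\subset E_i$ be a nonzero proper subsheaf. If $\epsilon(E')=0$, then $E'(\DD)\subset E_i$. By \eqref{eq:bound} and \eqref{eq:large} we get $\mu(E')<\mu+c-2\delta<\mu-\delta$, so $\lambda(E')<0$. If $\epsilon(E')=1$ and $r'<r$, then $\lambda(E')\le r'c-\delta/r<0$. If $\epsilon(E')=1$ and $r'=r$, then \eqref{eq:stability} is the inequality $P(E')<P(E_i)$.

(iii) By \eqref{eq:stability}, $\ker\phi$ has no nonzero subsheaf of rank zero. So the torsion subsheaf $T$ of $E$ injects into $F$. If $T\ne0$, it is a vector bundle on $\DD$, and $\lambda(T)\ge\deg\OO(\DD)-\delta>0$. This contradicts stability, so $E$ is torsion-free.

The inequality $\lambda(E')\le0$ gives $\deg E'\le r'\mu+\delta$ for every subsheaf $E'\subset E$. Hence the nonzero subsheaves of $E$ have slope at most $\mu+\delta$, and its quotients of positive rank have slope at least $\mu-\delta$. By (ii) the same bounds hold for $E_i$. In view of \eqref{eq:large}, the image of a nonzero morphism
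\[
E\to E_i(-\DD)\qquad\text{or}\qquad E_i\to E(K_\XX+\DD)
\]
would have slope both at least $\mu-\delta$ and less than $\mu-\delta$. So there are no such morphisms. By Serre duality (\cite{BS}, App.~B), the space of morphisms of the second kind is dual to $\Ext^2(E,E_i(-\DD))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:connected}}

Choose $H$ and $\delta$ as in Proposition \ref{prop:choice}. The moduli scheme $\M^s=\M^{ss}$ of pairs with Hilbert polynomial $P(E_0)$ is projective, and it contains the points $(E_0,\phi_0)$ and $(E_1,\phi_1)$. The complex $[E_0\to F]$ is quasi-isomorphic to $E_0(-\DD)$. So $\M^s$ is smooth at $(E_0,\phi_0)$, of dimension
\[
d:=\dim\Ext^1(E_0,E_0(-\DD))=-\chi(E_0,E_0(-\DD))\ .
\]
Let $B$ be the irreducible component through this point, with its reduced structure. Let $p$ and $q$ be the projections of $\XX\times B$ onto $B$ and $\XX$, and let $\Phi\colon\mathcal E\to q^*F$ be the universal pair. We shall show that $B$ contains $(E_1,\phi_1)$.

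\subsubsection*{Step 1: two vector bundles with sections}

The sheaf $\mathcal E$ is flat over $B$ and $\XX$ is smooth, so $\mathcal E$ is a perfect complex. Therefore $\mathbf Rp_*\mathbf R\mathcal Hom(\mathcal E,q^*E_i(-\DD))$ is perfect, and its formation commutes with base change. By Proposition \ref{prop:choice}-(iii), its fibres have cohomology only in degree one. It is thus the shift of a vector bundle $\mathcal N_i$ on $B$, with fibres
\[
(\mathcal N_i)_b=\Ext^1(\mathcal E_b,E_i(-\DD))\ .
\]
Both $\mathcal N_0$ and $\mathcal N_1$ have rank $d$. The connecting homomorphism of the sequence
\[
0\to E_i(-\DD)\to E_i\xrightarrow{\phi_i}F\to0
\]
sends $\Phi$ to a section $s_i$ of $\mathcal N_i$. This section vanishes at $b$ if and only if $\Phi_b=\phi_i\circ g$ for some morphism $g\colon\mathcal E_b\to E_i$.

We claim that such a $g$ is an isomorphism. Its image $J$ has $\epsilon(J)=1$, since $\Phi_b\ne0$, and its kernel lies in $\ker\Phi_b$. If the kernel were nonzero, the stability of $(\mathcal E_b,\Phi_b)$ would give
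\[
P(J)(m)-\delta m>\frac{\rk J}{r}\bigl(P(E_i)(m)-\delta m\bigr)\qquad\text{for } m\gg0\ .
\]
This is false for $J=E_i$, and for $J\neq E_i$ it contradicts the stability of $(E_i,\phi_i)$. So $g$ is injective, and it is an isomorphism because the Hilbert polynomials agree.

Thus the zero set of $s_i$ is the single point $(E_i,\phi_i)$ if this point lies in $B$, and it is empty otherwise. In particular, $s_0$ is a section of a bundle of rank $d$ on a projective variety of dimension $d$, and it vanishes at exactly one point. By \cite{Fulton}, Prop.~14.1,
\begin{equation}\label{eq:positive}
\int_Bc_d(\mathcal N_0)>0\ .
\end{equation}

\subsubsection*{Step 2: comparison of the Chern numbers}

Let $G$ be a coherent sheaf on $B$, and let $\mathcal E^\vee$ be the derived dual of $\mathcal E$. The projection formula gives
\[
\chi(B,\mathcal N_i\otimes G)=-\chi\bigl(\XX,\,E_i(-\DD)\otimes^{\mathbf L}\mathbf Rq_*(\mathcal E^\vee\otimes^{\mathbf L}p^*G)\bigr)\ .
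\]
The right-hand side does not depend on $i$, because $E_0$ and $E_1$ are numerically equivalent.

By the Riemann--Roch theorem for possibly singular varieties, the left-hand side is the degree of $\ch(\mathcal N_i)\cap\tau_B(G)$, and the classes $\tau_B(G)$ span the rational Chow group of $B$ (\cite{Fulton}, Thm.~18.3 and Cor.~18.3.2). It follows that $\ch_j(\mathcal N_0)-\ch_j(\mathcal N_1)$ has degree zero on every $j$-cycle, for every $j$. Since $c_d$ is a polynomial in the $\ch_j$, we obtain
\[
\int_Bc_d(\mathcal N_1)=\int_Bc_d(\mathcal N_0)\ .
\]

\subsubsection*{Step 3: conclusion}

By \eqref{eq:positive} this number is nonzero, so $s_1$ has a zero. Hence $(E_1,\phi_1)\in B$ by Step 1. Consider the points $b\in B$ such that $\mathcal E_b$ is locally free near $\DD$ and $\Phi_b$ is surjective. They form an open subset of $B$, since $\DD$ is proper. This subset is an irreducible variety, it parameterizes $(\DD,F)$-framed sheaves, and it contains both given ones. \qed

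\subsection{Quotients of the plane}

\begin{corollary}\label{cor:fixed}
Let $\Gamma$ be any finite subgroup of $U(2)$. Every nonempty $\M(V,W)$ is irreducible. In other words, the connected components of $\M(r,k)^\Gamma$ are distinguished by the representation $H^1(E(-1))$.
\end{corollary}

\begin{proof}
Take $\XX=[\PP^2/\Gamma]$, $\DD=[l_\infty/\Gamma]$ and $F=W\otimes\OO_{l_\infty}$. The bundle $F$ is semistable, and
\[
\DD^2=\frac1{|\Gamma|}\ ,\qquad(K_\XX+\DD)\cdot\DD=-\frac2{|\Gamma|}\ .
\]
Any two sheaves in $\M(V,W)$ are numerically equivalent by Lemma \ref{lem:class}-(i). So $\M(V,W)$ is connected by Theorem \ref{thm:connected}. Being smooth, it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence criterion was proved in Section \ref{sec:existence}. When it holds, $\I(U,W,\kappa)\simeq\M^{lf}(V,W)$ is a nonempty Zariski open subset of the smooth irreducible variety $\M(V,W)$. Its dimension is given by Lemma \ref{lem:class}.
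\end{proof}

\begin{remark}\label{rem:ALE}
Let $\Gamma$ act freely on $S^3$, and let $X_0$ be any resolution of $\CC^2/\Gamma$ which is an isomorphism away from the origin. By gluing $X_0$ to $[(\PP^2\setminus0)/\Gamma]$ one gets a projective orbifold surface. Its divisor at infinity has the same intersection numbers as above. So Theorem \ref{thm:connected} applies to it for every holonomy $W$, although $X_0$ is in general neither toric nor symplectic. For the relation between framed bundles on such compactifications and instantons, see \cite{ES}.
\end{remark}

\section{Irreducible instantons}\label{sec:irreducible}

In this section $\Gamma$ acts freely on $S^3$. For an admissible type $\tau=(V,W)$ we write $\I(\tau):=\M^{lf}(V,W)$. This is a nonempty connected manifold of real dimension $2n(\tau,\tau)$.

\subsection{Change of framing}

The compact group $G(W):=U(W)^\Gamma$ has dimension $\langle W,W\rangle$. It acts on $\I(\tau)$ by changing the framing. The stabilizer of an instanton is its group of parallel unitary automorphisms. It always contains the scalars, and it is reduced to the scalars exactly when the instanton is irreducible.

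Suppose that the set $\I^*(\tau)$ of irreducible instantons is nonempty. It is then the union of the principal orbits. Since $\I(\tau)$ is connected, the principal orbit theorem (\cite{Bredon}, Thm.~IV.3.1) shows that $\I^*(\tau)$ is open and dense, and that $\I^*(\tau)/G(W)$ is a connected manifold. Its dimension is
\begin{equation}\label{eq:unframed}
2n(\tau,\tau)-\langle W,W\rangle+1=(\tau,\tau)+1\ .
\end{equation}

Given admissible types $\tau'$, $\tau''$ with sum $\tau$, the direct sum defines a smooth map
\begin{equation}\label{eq:sum}
G(W)\times_{G(W')\times G(W'')}\bigl(\I(\tau')\times\I(\tau'')\bigr)\to\I(\tau)\ .
\end{equation}
By \eqref{eq:form}, the real dimension of its source is $\dim_\RR\I(\tau)-2(\tau',\tau'')$.

\begin{lemma}\label{lem:orthogonal}
Let $\nabla'$, $\nabla''$ be instantons of types $\tau'$, $\tau''$, with no nonzero parallel homomorphism between them. Then $(\tau',\tau'')\ge0$. If equality holds, every instanton of type $\tau'+\tau''$ is reducible.
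\end{lemma}

\begin{proof}
Let $E'$, $E''$ be the corresponding framed bundles and set $E=E'\oplus E''$. The tangent space $\Ext^1(E,E(-1))^\Gamma$ is a sum of four blocks. The two diagonal blocks form the tangent space to $\I(\tau')\times\I(\tau'')$.

The circle of scalar automorphisms of $W'$ fixes the point $E$. It acts trivially on the diagonal blocks and with weights $\pm1$ on the other two. Hence the derivative of the orbit map sends the off-diagonal part of the Lie algebra of $G(W)$ into the off-diagonal blocks. It is injective there, because by hypothesis the stabilizer of $E$ is block diagonal. So \eqref{eq:sum} is an immersion at the point $(1,\nabla',\nabla'')$, which proves the inequality.

In case of equality, the image of \eqref{eq:sum} contains a nonempty open set. Then $\I^*(\tau'+\tau'')$ is not dense, so it is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:irreducible}}

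The reducible instantons are covered by the images of the finitely many maps \eqref{eq:sum}. If all the numbers $(\tau',\tau'')$ are positive, these images have measure zero, and irreducible instantons exist.

Conversely, assume that $\I^*(\tau)\ne\emptyset$, and let $\tau=\tau'+\tau''$ be a decomposition into admissible types. Choose instantons $\nabla'$, $\nabla''$ of these types, and write
\[
\nabla'\oplus\nabla''=\bigoplus_i\nabla_i^{\oplus m_i}\ ,
\]
where the $\nabla_i$ are pairwise nonisomorphic irreducible instantons, of types $\sigma_i$, and $m_i>0$. Let $x_im_i$ be the multiplicity of $\nabla_i$ in $\nabla'$, so that $0\le x_i\le1$.

By Lemma \ref{lem:orthogonal} and Schur's lemma, $(\sigma_i,\sigma_j)\ge0$ for $i\ne j$. An irreducible instanton of type $\tau$ has larger rank than $\nabla_i$, so the same lemma gives $(\sigma_i,\tau)\ge0$. We now use the following identity for a symmetric bilinear form, which is familiar from Kac's study of the fundamental region of a quiver \cite{Kac}:
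\[
(\tau',\tau'')=\sum_ix_i(1-x_i)\,m_i\,(\sigma_i,\tau)+\frac12\sum_{i,j}(x_i-x_j)^2\,m_im_j\,(\sigma_i,\sigma_j)\ .
\]
All the terms on the right are nonnegative. It remains to rule out $(\tau',\tau'')=0$. Suppose that this equality holds, so that all the terms vanish.

Assume first that the $x_i$ are not all equal. Split $\nabla'\oplus\nabla''$ into the sum of the $\nabla_i^{\oplus m_i}$ with $x_i$ maximal, and the sum of the others. There is no nonzero parallel homomorphism between the two summands. Their types are orthogonal, since $(\sigma_i,\sigma_j)=0$ whenever $x_i\ne x_j$. By Lemma \ref{lem:orthogonal}, $\I^*(\tau)$ is empty, a contradiction.

Assume next that all the $x_i$ equal $x$. Then $0<x<1$ and $0=(\tau',\tau'')=x(1-x)(\tau,\tau)$. By \eqref{eq:unframed}, $\I^*(\tau)/G(W)$ is a connected manifold of dimension one. Moreover $V\ne0$, since otherwise $(\tau,\tau)=-\langle W,W\rangle<0$. So the charge is positive, and we can define the centre of mass
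\[
h(\nabla):=\frac{1}{8\pi^2\kappa}\int_{\RR\times Y}t\,|F_\nabla|^2\ .
\]
This function is $G(W)$-invariant. It is continuous on $\I(\tau)$, because $t=\log|z|$ is integrable on $S^4$.

The translations of the cylinder act on $\I(\tau)$, commute with $G(W)$, and satisfy $h(s\cdot\nabla)=h(\nabla)+s$. In particular $\RR$ acts freely on the connected one-manifold $\I^*(\tau)/G(W)$. Its orbits are then open, so there is only one. Consequently $\I^*(\tau)\cap h^{-1}(0)$ is a single $G(W)$-orbit, and hence is compact. The set $\I^*(\tau)$ is the inverse image of this orbit under the continuous map $\nabla\mapsto(-h(\nabla))\cdot\nabla$, so it is closed. As it is also dense, every instanton of type $\tau$ is irreducible. This is contradicted by $\nabla'\oplus\nabla''$. \qed

\appendix

\section{Some examples}

\begin{example}[The sphere]\label{ex:AHS}
For $\Gamma=1$ a type is a pair of integers $(k,r)$, and
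\[
(\tau',\tau'')=2(r'k''+r''k')-r'r''\ .
\]
Let $r\ge2$. If $2k\ge r$, this number is at least $r\min(r',r'')-r'r''>0$. If $2k<r$, the decomposition $(k,r)=(k,r-1)+(0,1)$ is admissible and gives $2k-r+1\le0$. So Theorem \ref{thm:irreducible} recovers the condition of \cite{AHS}.
\end{example}

\begin{example}[Lens spaces]\label{ex:lens}
For $L(p,q)$ we have $R(\Gamma)=\ZZ[\xi]/(\xi^p-1)$ and $Q=\xi+\xi^q$. Write $U=\sum u_j\xi^j$ and $W=\sum w_j\xi^j$, with $j\in\ZZ/p$. In rank at least two, an instanton with limits $U$, $W$ and charge $\kappa$ exists if and only if the system
\[
v_j-v_{j-1}-v_{j-q}+v_{j-q-1}=w_j-u_j\ ,\qquad\sum_jv_j=p\kappa
\]
has a solution in nonnegative integers.

Take $q=2$ and $p\ge9$ odd. The representation $T=1+2\xi+2\xi^2+\xi^3$ has $\langle CT,T\rangle=-1$, whereas $\langle C,1\rangle=1$. So the quadratic form is indefinite. Consider next
\[
U=2\xi+2\xi^2+\xi^4+\xi^7\ ,\qquad W=2+2\xi^3+\xi^5+\xi^6\ ,\qquad\kappa=1/p\ .
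\]
Here $V=2-\xi^4$ is a virtual character, the charge is positive, and the dimension formula of Theorem \ref{thm:main} gives $3$. Nevertheless there is no instanton. The least charge which occurs for these limits is $1+1/p$.
\end{example}

\begin{example}[A prism manifold]
Let $\Gamma$ be the product of the quaternion group in $SU(2)$ and the group of scalar cube roots of unity. Let $\sigma$ be the two-dimensional irreducible representation of the quaternion group, and let $\beta$ be the sum of its three nontrivial one-dimensional representations. Then $Q=\xi\sigma$, with $\xi^3=1$, and we have $\sigma^2=1+\beta$ and $\sigma\beta=3\sigma$. The representation
\[
V=(1+\xi)(1+\sigma)+\xi^2\beta
\]
has dimension $9$ and satisfies $CV=2-\sigma$. Since $|\Gamma|=24$, the instantons of rank two with $U=\sigma$ and $W$ trivial have exactly the charges $3/8+\ell$, where $\ell=0,1,2,\dots$ Their framed moduli spaces are connected, of complex dimension $3+4\ell$.
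\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{K-theory}, Benjamin, New York, 1967.

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{Austin} D.~M. Austin, \emph{$SO(3)$-instantons on $L(p,q)\times\RR$}, J. Differential Geom. \textbf{32} (1990), 383--413.

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem{BM} U. Bruzzo and D. Markushevich, \emph{Moduli of framed sheaves on projective surfaces}, Doc. Math. \textbf{16} (2011), 399--410.

\bibitem{BPT} U. Bruzzo, R. Poghossian and A. Tanzini, \emph{Poincar\'e polynomial of moduli spaces of framed sheaves on (stacky) Hirzebruch surfaces}, Comm. Math. Phys. \textbf{304} (2011), 395--409.

\bibitem{BS} U. Bruzzo and F. Sala, \emph{Framed sheaves on projective stacks}, with an appendix by M. Pedrini, Adv. Math. \textbf{272} (2015), 20--95. Numbering as in arXiv:1311.2861.

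\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{Don} S.~K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. \textbf{93} (1984), 453--460.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem{EL} G. Ellingsrud and M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem{ES} P. Eyssidieux and F. Sala, \emph{Instantons and framed sheaves on K\"ahler Deligne--Mumford stacks}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018).

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

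\bibitem{FH} M. Furuta and Y. Hashimoto, \emph{Invariant instantons on $S^4$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 585--600.

\bibitem{Huang} Y. Huang, \emph{From Hitchin systems to rational elliptic surfaces with $\CC^*$-actions via orbifold Hilbert schemes}, arXiv:2509.14812.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{Framed modules and their moduli}, Internat. J. Math. \textbf{6} (1995), 297--324.

\bibitem{Kac} V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{KLS} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192. Numbering as in arXiv:math/0301249.

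\bibitem{KN} P.~B. Kronheimer and H. Nakajima, \emph{Yang--Mills instantons on ALE gravitational instantons}, Math. Ann. \textbf{288} (1990), 263--307.

\bibitem{MS} D. Maclagan and G.~G. Smith, \emph{Smooth and irreducible multigraded Hilbert schemes}, Adv. Math. \textbf{223} (2010), 1608--1631.

\bibitem{MN} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), 161--187.

\bibitem{Mukai} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem{Nak98} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem{Nak99} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

\bibitem{Nak09} H. Nakajima, \emph{Quiver varieties and branching}, SIGMA \textbf{5} (2009), 003.

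\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355.

\bibitem{OS} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra \textbf{31} (2003), 4069--4096.

\bibitem{Sasahira} H. Sasahira, \emph{Instanton Floer homology for lens spaces}, arXiv:1009.0331.

\bibitem{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Uhl} K.~K. Uhlenbeck, \emph{Removable singularities in Yang--Mills fields}, Comm. Math. Phys. \textbf{83} (1982), 11--29.

\end{thebibliography}

\end{document}
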